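\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cG}{{\cal G}}
\begin{document}
\title{Resummed $\Psi$ and $\Upsilon$ Rapidity Distributions in pp Collisions at 7.0 TeV and a Four-Energy Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The color-octet rapidity distributions of $\Psi(nS)$ and $\Upsilon(nS)$ are extended beyond next-to-leading order (NLO). The leading high-energy logarithms are summed in closed form and matched to NLO. We also show that the distribution at 7.0 TeV is fixed by those at 2.76, 5.13 and 13 TeV up to a calculable factor $e^{-\Delta}$, from which the virtual corrections and factorization-scale logarithms cancel. The NLO gluon-fusion term of $\Delta$ and its all-order double-logarithmic term are bounded. For a benchmark gluon shape the bounds are a few percent, while the high-energy term of the ordinary NLO correction is $-56\%$ for $\Upsilon$ and $-124\%$ for $\Psi$.
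\end{abstract}

\noindent Keywords: heavy quarkonium; rapidity cross sections; high-energy resummation

\noindent PACS Indices: 12.38.Bx, 12.38.Cy, 13.85.Ni, 14.40.Pq

\section{Rapidity cross sections for heavy quark states at forward rapidity}

This report extends the calculation by Kisslinger and Das~\cite{kd} of $J/\Psi$, $\Psi(2S)$ and $\Upsilon(nS)$ production at $\sqrt s=7.0$ TeV in the ALICE range $2.5\le y\le4.0$. They use the leading-order color-octet formula. With exact $2\to1$ kinematics, and summed over helicities, it reads
\begin{equation}\label{lo}
\frac{d\sigma}{dy}=\sigma_0\,G(a)\,G(b),\qquad
a=\ln\frac{\sqrt s}{M}-y,\quad b=\ln\frac{\sqrt s}{M}+y .
\end{equation}
Here $G(a)=xf_g(x)$ at $x=e^{-a}$, $M=2m$, and $m=5.0$ GeV for $\Upsilon$ and 1.5 GeV for $\Psi$. Let $O_S,O_P,O_V,O_1$ be the NRQCD matrix elements~\cite{bbl} for $^1S_0^{[8]}$, $^3P_0^{[8]}$, $^3S_1^{[8]}$, $^3S_1^{[1]}$. With $O=O_S+7O_P/m^2>0$ we define
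\[
\sigma_0=\frac{5\pi^3\alpha_s^2O}{12M^5},\quad
p=\frac{O_P}{m^2O},\quad \rho=\frac{6O_V}{5O},\quad
\xi=\frac{16O_1}{81O},\quad \ab=\frac{3\alpha_s}{\pi}.
\]
Ref.~\cite{kd}, following Ref.~\cite{klm}, corresponds to $p=\rho=\xi=0$, where each helicity carries one third of Eq.~(\ref{lo}).

The best fixed-order results for the octet channels are NLO~\cite{pet,flw}. They are strongly scale dependent and can be negative at LHC energies, because of high-energy logarithms~\cite{mp,flw}. For pseudoscalar singlet states there are an analytic NLO rapidity distribution~\cite{lo} and an NNLO calculation~\cite{huss}. Lansberg, Nefedov and Ozcelik~\cite{lno} matched the high-energy logarithms to NLO for total cross sections of $C$-even singlet states. Small-$x$ calculations for $J/\Psi$~\cite{kvs,mv} are not matched to NLO, and NLO impact factors are known for $S$ waves~\cite{fuc}. Rapidity distributions were first resummed for the Higgs boson~\cite{cfm}.

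Ratios between two energies, including ratios at shifted rapidity, reduce scale uncertainties but still depend on the gluon distribution at leading order~\cite{mr,cmn,gauld}. Empirical interpolations of $d\sigma/dy$ depend on an assumed functional form~\cite{bossu}.

We obtain three results which, to our knowledge, are new.
\begin{enumerate}
\item The rapidity distribution at NLO plus leading logarithms (LL) for all three octet channels, Eq.~(\ref{match}). It retains the full dependence on the large momentum fraction in forward production.
\item A relation among four energies, Eq.~(\ref{four}), in which the gluon distribution cancels at leading order. Its corrections are given and bounded in Eqs.~(\ref{d1}), (\ref{b1}) and (\ref{b2}).
\item An all-order LL inequality, Eq.~(\ref{cs}), valid for any gluon distribution.
\end{enumerate}
We assume NRQCD factorization at leading order in the velocity for the $p_T$-integrated cross section, and LL high-energy factorization.

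Below, $F(a,b)$ is $d\sigma/dy$ without the light-quark annihilation contribution. Through NLO that contribution consists of the $q\bar q$ terms and the $qg$ terms proportional to $O_V$. It is separately finite and has to be added from the usual calculation~\cite{pet}. We set $M=1$.

\subsection{The NLO kernel}

Let the incoming partons have momentum fractions $e^{-(a-u)}$ and $e^{-(b-v)}$. Put $z_1=e^{-u}$, $z_2=e^{-v}$ and $z=z_1z_2=1/\hat s$. For one massless recoiling parton, momentum conservation gives
\[
m_T=\frac{1+z}{z_1+z_2},\quad
p_T^2=\frac{(1-z_1^2)(1-z_2^2)}{(z_1+z_2)^2},\quad
\hat t=-\frac{1-z_2^2}{z_2(z_1+z_2)} ,
\]
with $m_T^2=1+p_T^2$. At fixed parton momenta, $|d\hat t/dy|=2(1+z)/(z_1+z_2)^2$. Real emission therefore adds $\sigma_0\int du\,dv\,\nu_{ij}G_i(a-u)G_j(b-v)$ to $F$, where
\[
\nu_{ij}(u,v)=\frac1{\sigma_0}\frac{2(1+z)}{(z_1+z_2)^2}\frac{d\hat\sigma_{ij}}{d\hat t}.
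\]
Here $G_g=G$, and $G_q$ is the sum of $xf(x)$ over light quarks and antiquarks. These functions are taken to be Lipschitz and zero for $a\le0$, with $G>0$ for $a>0$.

The tree-level $gg$ cross sections are Eqs.~(21), (26), (27) and (29)--(31) of Ref.~\cite{msn}. Let $P=\hat s\hat t+\hat t\hat u+\hat u\hat s$ and $Q=\hat s\hat t\hat u$. The three $P$-wave numerators, added with their weights $10:60:20$, are divisible by $Q-P$. The sum of all channels is then $d\hat\sigma_{gg}/d\hat t=\sigma_0\ab U/(\hat s^2Q)$, with
\begin{align*}
U&=W\Big[(P-1)^2+2Q+\rho Q\big(\tfrac{19}{27}-P\big)+\xi Q\Big]+\frac{p\,QY}{(Q-P)^3},\\
W&=\frac{P^2-Q}{(Q-P)^2},\qquad
Y=35Q^2-(8+46P^2)Q+P^2(1+22P-4P^2).
\end{align*}
Since $Q=\hat s^2p_T^2$,
\begin{equation}\label{nu}
\nu_{gg}=\frac{2\ab\,(1+z)\,z^4U}{(1-z_1^2)(1-z_2^2)} .
\end{equation}
As $v\to0$ this becomes $(\alpha_s/2\pi)zP_{gg}(z)/v$, which checks the normalization. The $qg$ cross sections are in Ref.~\cite{cl}. For $p=0$ they give
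\begin{equation}\label{nuq}
\nu_{qg}=\frac49\ab\Big(1+\frac{\hat u^2}{\hat s^2}\Big)
\frac{z_2^3(z_1+z_2)}{(1+z)(1-z_2^2)} .
\end{equation}

The complete $O(\alpha_s)$ correction to $F/\sigma_0$ has a kernel $C^{(1)}_{ij}(u,v)$, which is a distribution. If $\phi$ and $\chi$ are Lipschitz, decay exponentially and vanish at zero, then
\begin{equation}\label{key}
\int du\,dv\,C^{(1)}_{gg}\,\phi(u)\chi(v)=\int du\,dv\,\nu_{gg}\,\phi(u)\chi(v).
\end{equation}
To prove this, work in $4-2\epsilon$ dimensions. The virtual terms are proportional to $\delta(u)\delta(v)$, and each collinear counterterm contains $\delta(u)$ or $\delta(v)$. All of these give zero. The real emission is at most as singular as $1/(uv)$, so its product with $\phi\chi$ is integrable and we may set $\epsilon=0$. The same argument applies to $qg$ with only $\chi(0)=0$ required, since the only pole is then $1/\hat t\propto1/v$.

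Denote Laplace transforms in $a$ and $b$ by a tilde, and write the $gg$ part of the cross section as $\tilde F=\sigma_0C(N_1,N_2)\tilde G(N_1)\tilde G(N_2)$. As for Drell--Yan production~\cite{rsn}, $C(N,N)$ is the moment $\int dz\,z^{N-1}\hat\sigma_{gg}/\sigma_0$ of the total cross section. Its $O(\alpha_s)$ term $c(N)$ is known~\cite{pet}. Take $\phi(u)=\chi(u)=e^{-N_1u}-e^{-N_2u}$ in Eq.~(\ref{key}) and use the symmetry of $C$. This gives the NLO rapidity coefficient
\begin{equation}\label{c1}
C^{(1)}(N_1,N_2)=\frac{c(N_1)+c(N_2)}2-\frac12\int du\,dv\,\nu_{gg}\,\phi(u)\phi(v).
\end{equation}

\subsection{High-energy logarithms to all orders}

High-energy factorization~\cite{cch,ch}, in the form of Eqs.~(2.5) and (2.18) of Ref.~\cite{lno}, states that
\begin{align}
F&=\sigma_0\int dt_1dt_2\frac{d\varphi}{2\pi}\,
\Phi(a-\ln m_T,t_1)\,\Phi(b-\ln m_T,t_2)\,T(t_1,t_2,\varphi),\label{hef}\\
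\tilde\Phi(N,t)&=R(\gamma)\,\mu_F^{-2\gamma}\,\gamma\,t^{\gamma-1}\,\tilde G(N).\nonumber
\end{align}
The $t_i$ are the squared transverse momenta of the gluons, $D=1+t_1+t_2$, and $m_T^2=D+2\sqrt{t_1t_2}\cos\varphi$. The anomalous dimension $\gamma=\ab/N+O(\ab^4)$ solves $N=\ab[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)]$, and $R=1+O(\gamma^3)$ is the $\overline{\rm MS}$ scheme factor~\cite{ch}. Quarks are included by replacing $\tilde G$ with $\tilde G+\frac49\tilde G_q$ and subtracting $\frac49\tilde G_q\delta(t)$.

The function $T$ is the off-shell squared amplitude, Eqs.~(27) and (28) of Ref.~\cite{kvs}, divided by $m_T^4$ and by the Born amplitude squared. After averaging over $\varphi$:
\begin{itemize}
\item $^1S_0^{[8]}$ contributes $(1-7p)/D^2$;
\item the sum of the $^3P_J^{[8]}$ contributes $p\,(3/D^2+4/D^3+8t_1t_2/D^4)$;
\item $^3S_1^{[8]}$ contributes $\rho\,(\langle m_T^{-2}\rangle-1/D^2)$.
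\end{itemize}
The singlet channel enters only at next-to-leading logarithms. Thus
\begin{equation}\label{T}
\langle T\rangle=c_1\langle m_T^{-2}\rangle+\frac{c_2}{D^2}+\frac{c_3}{D^3}+\frac{8p\,t_1t_2}{D^4},
\quad (c_1,c_2,c_3)=(\rho,\,1-4p-\rho,\,4p).
\end{equation}
In moment space the shifts in Eq.~(\ref{hef}) give a factor $m_T^{-N_1-N_2}$.

When both $N_i$ are small this factor is 1 at LL accuracy. Write $\gamma_i=\gamma(N_i)$ and $\gamma_+=\gamma_1+\gamma_2$. For $\mathrm{Re}\,\gamma_i>0$ and $\mathrm{Re}\,\gamma_+<1$ we use
\begin{gather*}
\int dt_1dt_2\,\frac{t_1^{\gamma_1-1}t_2^{\gamma_2-1}}{D^n}=\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(n-\gamma_+)}{\Gamma(n)},\\
\int\frac{d^2k}{\pi}|k|^{2\gamma_1-2}|p_T-k|^{2\gamma_2-2}
=\frac{\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(1-\gamma_+)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)\Gamma(\gamma_+)}\,|p_T|^{2\gamma_+-2}.
\end{gather*}
For the $c_1$ term the remaining integral over $p_T^2$ is $\Gamma(\gamma_+)\Gamma(1-\gamma_+)$. The integral of $\gamma_1\gamma_2t_1^{\gamma_1-1}t_2^{\gamma_2-1}\langle T\rangle$ is therefore
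\begin{multline}\label{h}
h(\gamma_1,\gamma_2)=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Big\{\Gamma(2-\gamma_+)\big[1-\rho-2p\gamma_++\tfrac43p\gamma_1\gamma_2\big]\\
+\frac{\rho\,\Gamma(1-\gamma_+)^2}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}\Big\}.
\end{multline}
Its terms through second order are the ones that fix the NNLO logarithm of the total cross section studied in Ref.~\cite{lno}.

In forward production $N_2$ is small but $N_1$ need not be. At leading order on the large-$x$ side, $\tilde\Phi(N_1,t_1)=\delta(t_1)\tilde G(N_1)$, so $m_T^2=D=1+t_2$. The factor $m_T^{-N_1}$ can now be kept exactly, and the $t_2$ integral is a sum of beta functions:
\begin{equation}\label{H}
H(N_1,\gamma_2)=\Gamma(1+\gamma_2)\sum_{n=1}^3c_n\frac{\Gamma(n+N_1/2-\gamma_2)}{\Gamma(n+N_1/2)} .
\end{equation}

There is an independent check. As $v\to\infty$, Eq.~(\ref{nu}) tends to $2\ab\sum c_nz_1^{2n}/(1-z_1^2)$. The $N_1$-dependent part of the resulting pole is $-(\ab/N_2)\sum c_n\psi(n+N_1/2)$. This agrees with the first-order term of Eq.~(\ref{H}) in all three channels.

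The matched gluon coefficient is
\begin{align}
C&=1+C^{(1)}(N_1,N_2)+\big[C_{\rm LL}\big]_{\ge2},\label{match}\\
C_{\rm LL}&=R(\gamma_1)R(\gamma_2)\mu_F^{-2\gamma_+}\big[h(\gamma_1,\gamma_2)+H(N_1,\gamma_2)-H(0,\gamma_2)\nonumber\\
&\hspace{5.5cm}+H(N_2,\gamma_1)-H(0,\gamma_1)\big],\nonumber
\end{align}
where $[\ ]_{\ge2}$ keeps the terms of order $\alpha_s^2$ and higher. Because $H(N,0)=1$ and $H(0,\gamma)=h(0,\gamma)$, nothing is counted twice. Eq.~(\ref{match}) is exact at NLO. It contains every term $(\alpha_s/N_1)^k(\alpha_s/N_2)^l$, and every term $(\alpha_s/N_2)^l$ with its full dependence on $N_1$, together with the mirror terms.

\subsection{The four-energy relation at NLO}

For $0<a<a'$ and $0<b<b'$ define
\[
\Delta=\ln\frac{F(a,b)\,F(a',b')}{F(a,b')\,F(a',b)} .
\]
Any product of a function of $a$ and a function of $b$, such as Eq.~(\ref{lo}), gives $\Delta=0$.

Let $(a,b')$ be the point at 7.0 TeV and rapidity $y$. Choose $a'-a=2\ln(13/7)=1.238$ and $b'-b=2\ln(7/2.76)=1.861$. Labeling $F$ by the energy in TeV, we have
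\begin{equation}\label{four}
F_{7}(y)=e^{-\Delta}\;\frac{F_{13}(y-0.619)\;F_{2.76}(y-0.931)}{F_{5.13}(y-1.550)} .
\end{equation}
The energy 5.13 TeV is 2\% above the LHC energy of 5.02 TeV. All three inputs lie at smaller rapidity than the predicted point.

To find $\Delta$, put $r_i(a,u)=G_i(a-u)/G(a)$ and $d_i^a(u)=r_i(a',u)-r_i(a,u)$, and define $d_j^b(v)$ likewise. The $O(\alpha_s)$ term of $\ln F$ is $\sum\int C^{(1)}_{ij}r_i(a,u)r_j(b,v)$. It is bilinear, so the alternating sum over the four points replaces each $r$ by $d$. Since $r_g(a,0)=1$, the functions $d_g$ vanish at zero, and Eq.~(\ref{key}) gives
\begin{equation}\label{d1}
\Delta^{(1)}=\sum_{ij=gg,\,qg,\,gq}\int_0^\infty du\,dv\;\nu_{ij}(u,v)\,d_i^a(u)\,d_j^b(v).
\end{equation}
This is the complete NLO result. It contains no virtual correction and no $\ln\mu_F$, and the matrix elements enter only through ratios. To this accuracy $r_g(a,u)=F(a-u,b)/F(a,b)$, so the $gg$ term can be evaluated from cross sections alone.

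Suppose now that all four matrix elements are nonnegative and that $\ln G$ is concave in $a$. Then $\nu_{gg}\ge0$. Also $r_g(a,u)$ is nondecreasing in $a$, so $d_g\ge0$. Define
\[
k_a=\sup_{u>0}\frac{d_g^a(u)}u,\qquad \ell_a=\int_0^\infty d_g^a(u)\,du ,
\]
and similarly $k_b,\ell_b$. We claim that
\begin{equation}\label{b1}
0\le\frac{\Delta^{(1)}_{gg}}{\ab}\le\Big(0.323+\frac\rho2\Big)(k_a\ell_b+\ell_ak_b)+(6.91+4\rho+0.112\,\xi)\,k_ak_b .
\end{equation}

The lower bound is immediate. For the upper bound, use $P=-\hat s(\hat s-m_T^2)<0$ and $Q-P=\hat s\,m_T^2(\hat s-1)$. They give
\[
0\le W=\frac{(\hat s-m_T^2)^2-p_T^2}{m_T^4(\hat s-1)^2}\le\frac1{m_T^4}\Big[1-\frac{p_T^2}{(\hat s-1)^2}\Big].
\]
The terms of $z^4U$ are bounded as follows.
\begin{itemize}
\item $z^4[(P-1)^2+2Q]=\frac12[1+z^4+(\hat t/\hat s)^4+(\hat u/\hat s)^4]\le1$, because $z+|\hat t|/\hat s+|\hat u|/\hat s=1$.
\item $z^4Q(\frac{19}{27}-P)\le p_T^2$ and $z^4Q=z^2p_T^2$.
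\item $P<0$ and $Q\le P^2$ imply $Y\le P^2$. With $0\le p\le1/7$, the last term of $z^4U$ is at most $p_T^2/[m_T^4(\hat s-1)^2]$. This cancels against the negative term in the bound on $W$.
\end{itemize}
Hence $z^4U\le m_T^{-4}[1+(\rho+\xi z^2)p_T^2]$. Inserting this in Eq.~(\ref{nu}) and dropping a factor $(1+z)^{-3}\le1$,
\[
\frac{\nu_{gg}}{\ab}\le\frac{2(z_1+z_2)^4}{(1-z_1^2)(1-z_2^2)}+2(\rho+\xi z^2)(z_1+z_2)^2 .
\]
Expand the right side and separate the term $2z_1^4/(1-z_1^2)+2\rho z_1^2$, which is independent of $v$, and its mirror image. Use $\ell$ in the direction in which these terms are constant, and $d\le ku$ everywhere else. The integrals needed are
\[
J_n=\int_0^\infty\frac{u\,e^{-nu}\,du}{1-e^{-2u}}=\sum_{j\ge0}\frac1{(n+2j)^2}.
\]
The two coefficients are then $2J_4+\rho/2$ and
\[
4J_2J_4+16J_1J_3+12J_2^2+4\rho+\big(\tfrac1{16}+\tfrac4{81}\big)\xi .
\]
With $J_1=\pi^2/8$, $J_2=\pi^2/24$, $J_3=J_1-1$ and $J_4=J_2-\frac14$, this proves Eq.~(\ref{b1}).

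The quark terms have no fixed sign. For $p=0$, Eq.~(\ref{nuq}) gives $\nu_{qg}\le\frac89\ab z_2^3/(1-z_2^2)$. Their sum is therefore at most $\frac89\ab J_3(k_a\ell_b^q+\ell^q_ak_b)$ in absolute value, where $\ell^q=\int|d_q|\,du$.

\subsection{The four-energy relation to all orders}

Consider the LL gluon terms with both $N_i$ small. Absorb everything that refers to a single proton into
\[
\tilde\cG=\sigma_0^{1/2}R(\gamma)\,\mu_F^{-2\gamma}\,h(\gamma,0)\,\tilde G .
\]
Then
\[
\tilde F=E(\gamma_1,\gamma_2)\,\tilde\cG(N_1)\,\tilde\cG(N_2),\qquad
E=\frac{h(\gamma_1,\gamma_2)}{h(\gamma_1,0)\,h(0,\gamma_2)} .
\]
The factor $E$ is independent of the factorization scale and scheme. Expanding Eq.~(\ref{h}),
\[
E=1+\Big[(1+\rho)\frac{\pi^2}6+\frac{16p}3-(1-\rho+2p)^2\Big]\gamma_1\gamma_2+\dots
\]
The contribution $\Delta_{\rm LL}$ of these terms thus starts at NNLO and can be added to Eq.~(\ref{d1}).

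For $p=\rho=0$, Gauss's summation formula gives
\begin{equation}\label{gauss}
E=E_S=\frac{\Gamma(2-\gamma_+)}{\Gamma(2-\gamma_1)\Gamma(2-\gamma_2)}
=\sum_{n\ge0}\frac{(\gamma_1)_n(\gamma_2)_n}{n!\,(n+1)!}=\sum_{k,l\ge0}e_{kl}\gamma_1^k\gamma_2^l ,
\end{equation}
where $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$. All $e_{kl}$ are nonnegative. Since $E_S(1,\gamma_2)=1/(1-\gamma_2)$, every row and column of the symmetric matrix $e$ sums to 1. By Schur's test its operator norm on square-summable sequences is at most 1.

For $\rho=0$ and $0\le p\le1/7$, Eq.~(\ref{h}) gives
\[
E=E_S\Big[1+\frac43p(1-3p)\frac{\gamma_1}{1-2p\gamma_1}\,\frac{\gamma_2}{1-2p\gamma_2}\Big].
\]
Multiplication by $\gamma/(1-2p\gamma)$ has norm at most $1/(1-2p)$. The Taylor coefficients of $E-1$ therefore form a nonnegative matrix $\hat e$, with indices $k,l\ge1$ and norm at most
\[
K=1+\frac{4p(1-3p)}{3(1-2p)^2}\le\frac{91}{75}.
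\]

As in Ref.~\cite{lno}, we now use the double-logarithmic approximation $\gamma=\ab/N$. For $E$ it agrees with the full LL result through order $\alpha_s^4$. Multiplication by $\gamma$ becomes the operator $\ab\int_0^a$. Let $g_k$ be the result of applying it $k$ times to $\cG$. Put $w_k=g_k/\cG$ for $k\ge1$, and $\delta w_a=w(a')-w(a)$. If $\cG$ is positive and log-concave, then with Euclidean norms
\begin{equation}\label{b2}
-K^2\|w(a)\|\,\|w(b)\|\;\delta\;\le\;\Delta_{\rm LL}\;\le\;K\delta,\qquad
\delta=\|\delta w_a\|\,\|\delta w_b\| .
\end{equation}
For $p=0$, the channel of Ref.~\cite{kd}, this sharpens to $0\le\Delta_{\rm LL}\le\delta$.

To prove Eq.~(\ref{b2}), note that integration preserves log-concavity, so every $g_k$ is log-concave. Hence
\[
\frac{g_{k+1}(a)}{g_k(a)}=\ab\int_0^\infty du\,\frac{g_k(a-u)}{g_k(a)}
\]
is nondecreasing in $a$, and $\delta w\ge0$ componentwise. All series converge because $g_k=O((\ab a)^k/k!)$. We have $F(a,b)=\cG(a)\cG(b)Z$, with $Z=1+w(a)\cdot\hat e\,w(b)\ge1$. The three numbers
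\[
X_1=\delta w_a\cdot\hat e\,w(b),\qquad X_2=w(a)\cdot\hat e\,\delta w_b,\qquad X_3=\delta w_a\cdot\hat e\,\delta w_b
\]
are nonnegative, and
\[
e^{\Delta_{\rm LL}}=\frac{Z\,(Z+X_1+X_2+X_3)}{(Z+X_1)(Z+X_2)} .
\]
It follows that $e^{\Delta_{\rm LL}}\le1+X_3$ and $e^{-\Delta_{\rm LL}}\le1+X_1X_2$. The norm bound on $\hat e$ now gives Eq.~(\ref{b2}).

For the sign at $p=0$, write $(\gamma)_n=\sum_kS_{nk}\gamma^k$. The matrix $S$ of unsigned Stirling numbers of the first kind is totally positive~\cite{brenti}, so its $2\times2$ minors are nonnegative. The same holds for the kernel $g_k(a)$, by the monotonicity just shown. Eq.~(\ref{gauss}) says that $F=g^TS^T\Lambda Sg$, with $\Lambda$ positive and diagonal. By the Cauchy--Binet formula the $2\times2$ minors of $F$ are nonnegative, which means $\Delta_{\rm LL}\ge0$.

One further result needs neither concavity nor the double-logarithmic approximation, and it includes quarks. Suppose $c_1,c_2,c_3\ge0$. Eq.~(\ref{T}) can be written as
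\[
\langle T\rangle=\int_0^\infty d\lambda\,e^{-\lambda(1+t_1+t_2)}
\Big[c_1\sum_{j\ge0}\frac{\lambda^{2j}(t_1t_2)^j}{j!^2}+c_2\lambda+\frac{c_3}2\lambda^2+\frac43p\lambda^3t_1t_2\Big].
\]
This is a positive combination of products $f(t_1)f(t_2)$. With the $m_T$ shifts dropped, as is correct at LL accuracy when both $x$ are small, Eq.~(\ref{hef}) is then a positive semidefinite bilinear form in $\Phi(a,\cdot)$ and $\Phi(b,\cdot)$. The Cauchy--Schwarz inequality gives $F(a,b)^2\le F(a,a)F(b,b)$, that is,
\begin{equation}\label{cs}
F_{\sqrt s}(y)^2\le F_{\sqrt s\,e^{y}}(0)\;F_{\sqrt s\,e^{-y}}(0).
\end{equation}
This holds for every real $\Phi$ for which the integrals exist. At 7.0 TeV and $y=2.62$, the two energies on the right are 96 TeV and 510 GeV.

\subsection{$\Upsilon(nS)$ and $\Psi(nS)$ at 7.0 TeV}

To show the size of the bounds we use the log-concave shape $G,\cG\propto a^\beta$, for which
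\[
k_a=\beta\Big(\frac1a-\frac1{a'}\Big),\qquad \ell_a=\frac{a'-a}{\beta+1},\qquad
w_k(a)=\frac{\beta!\,(\ab a)^k}{(\beta+k)!}.
\]
We take $\beta=3$, $\ab=0.17$ for $\Upsilon$ and $\beta=2$, $\ab=0.24$ for $\Psi$. These are illustrations and not fits. For $J/\Psi$ this shape gives a forward-to-central ratio of $d\sigma/dy$ equal to 0.68. The inclusive ALICE cross sections~\cite{alice} give $0.61\pm0.13$, without the polarization uncertainty.

The table lists the bounds for Eq.~(\ref{four}), rounded up. Column I bounds $\Delta^{(1)}_{gg}$ for $\rho=\xi=0$, and column II bounds it for $\rho\le1$, $\xi\le10$. Column III bounds the double-logarithmic $|\Delta_{\rm LL}|$ for $\rho=0$; here we use that $K\|w(a)\|\|w(b)\|<1$ in every row. All three columns hold for $0\le p\le1/7$.

\begin{center}
\begin{tabular}{cc|cccc|ccc}
State&$y$&$k_a$&$k_b$&$\|\delta w_a\|$&$\|\delta w_b\|$&I&II&III\\\hline
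$\Upsilon$&2.5&0.173&0.0858&0.0553&0.0917&2.4\%&4.6\%&0.7\%\\
$\Upsilon$&4.0&0.384&0.0609&0.0539&0.0971&3.9\%&7.6\%&0.7\%\\
$\Psi$&2.5&0.0726&0.0432&0.125&0.257&1.1\%&2.2\%&4.0\%\\
$\Psi$&4.0&0.132&0.0320&0.113&0.303&1.5\%&3.2\%&4.2\%
\end{tabular}
\end{center}

If $p=0$ and $G_q$ is a constant multiple of $G$, no larger than $G$, the NLO quark terms add at most 0.7\% for $\Upsilon$ and 0.5\% for $\Psi$.

For comparison, take $p=\rho=0$ and $\mu_F=M$ in the ordinary expansion. The high-energy term of the NLO correction is $-\gamma_1-\gamma_2$. With the same shapes it changes $F$ by the fraction $-2\ab\ln(\sqrt s/M)/(\beta+1)$, which is $-56\%$ for $\Upsilon$ and $-124\%$ for $\Psi$. This term cancels exactly in $\Delta$.

For $\Upsilon(3S)$ and $\Psi(2S)$, the mixed hybrid theory as used in Refs.~\cite{kd,klm} multiplies $\sigma_0$ by a constant. Eqs.~(\ref{four}) and (\ref{cs}) are therefore the same in the standard and hybrid theories, and they test the production mechanism that the two share.

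\section{Conclusions}

Eq.~(\ref{match}) extends the color-octet rapidity distributions of $\Psi(nS)$ and $\Upsilon(nS)$ from NLO to NLO plus all leading high-energy logarithms. The corrections that destabilize the NLO series cancel in Eq.~(\ref{four}). That equation gives a positive 7.0 TeV distribution from measurements at three other energies, and the gluon distribution enters only through $\Delta$.

The bounds cover the NLO term and the double-logarithmic terms, under the stated positivity and concavity assumptions. They do not bound the entire QCD remainder. In particular, the higher-order forward terms of Eq.~(\ref{H}) are known but not bounded here, and light-quark annihilation must be treated separately. A prediction from Eq.~(\ref{four}) also inherits the errors of its three inputs. We have not evaluated the formulas with fitted parton distributions or tested Eq.~(\ref{four}) against data.

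\end{document}
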